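\documentclass[reqno,10pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Ical}{\mathcal I}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Scal}{\mathcal S}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{A counting proof of the large-deviation principle\\ for Markov jump processes with diminishing rates}
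\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the sample-path large-deviation principle (LDP) of Agazzi, Andreis, Patterson and Renger for Markov jump processes whose rates may all vanish on part of the state space. Both bounds are read off from the formula for the probability of a prescribed sequence of jumps. The proof needs no LDP for non-degenerate rates, no approximation of the rate functional and no change of measure, and it applies to rates that are merely continuous. We also make explicit a positivity condition that the original argument uses without stating it, and show by example that the theorem is false without it.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Large deviations of Markov jump processes}

For $v\in\NN$, let $X^v$ be the Markov process on $(v^{-1}\ZZ)^d$ that starts from a deterministic point $x_0^v$ and is generated by
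\begin{equation}\label{e:generator}
 (\mathcal L^vf)(x)=v\sum_{r\in\Rcal}\Lambda^v_r(x)\big[f(x+v^{-1}\gamma^r)-f(x)\big].
\end{equation}
The label $r$ runs over a finite set, and comes with a vector $\gamma^r\in\ZZ^d$ and a rate $\Lambda^v_r\ge0$. If the rates converge to Lipschitz functions $\lambda_r$, then for large $v$ the process typically follows the equation $\dot x=\sum_r\lambda_r(x)\gamma^r$ \cite{Kurtz}. A large-deviation principle (LDP) gives the exponential cost of following any other path.

Such processes describe chemical reactions, populations and epidemics, with $v$ the size of the system. In these models a rate vanishes when one of the species it requires is absent, and at some states every rate may vanish. This creates two difficulties for the large-deviation lower bound. The process has to get away from its starting point, and afterwards it has to shadow a path that may return to the degenerate region many times.

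\begin{example}\label{ex:auto}
Take $d=1$, a single jump $+1$ with rate $\Lambda^v(x)=x$, and $x_0^v=1/v$. The probability of exactly $n$ jumps in time $s$ is an integral over the jump times. Bounding the total rate by its largest value shows that it is at least
\[
 \frac{(vs)^n}{n!}\,e^{-s(n+1)}\prod_{i=1}^n\frac iv=s^ne^{-s(n+1)} .
\]
With $n=\lfloor vs\rfloor$, reaching distance $s$ from the degenerate point $0$ costs at most $s\log(1/s)+s^2$ on the scale $v$. This tends to zero with $s$.
\end{example}

Agazzi, Andreis, Patterson and Renger \cite{AAPR} obtained the LDP when, roughly speaking, there is locally an inward direction along which the small rates increase and the logarithms of some of them are integrable. This allows rates as small as $\exp(-\dist^{-\alpha})$ for any $\alpha<1$, where $\dist$ is the distance to the degenerate region. We show that the computation in Example~\ref{ex:auto} is enough to prove the whole theorem. One hypothesis that is used but not listed in \cite{AAPR} has to be added to its statement; see Remark~\ref{r:compare}.

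\subsection{Literature and approach}

The theory for rates bounded away from zero is presented in \cite{SW95}, and a general upper bound is proved in \cite{DEW}. Shwartz and Weiss \cite{SW05} allowed some of the rates to vanish. They covered the state space by finitely many sets, each with an inward direction, and shifted a given path inward each time it changes set. Sequences of jumps that lead away from the boundary appear in \cite{DRW,ADE}. Kratz and Pardoux \cite{KP} treated exponents $\alpha<1/2$, assuming that small rates increase in a whole cone of directions. Related results come from Hamilton--Jacobi equations \cite{Kraaij} and from the study of reaction fluxes \cite{PR}.

The lower bound in \cite{AAPR} has three steps. The first is a direct estimate for the initial escape. The second shows that shifting a path inward increases its action only slightly, using growth estimates for the Lagrangian from \cite{SW95,SW05}. The third applies the non-degenerate LDP near the shifted path, uniformly in the starting point. The upper bound is a separate argument, adapted from \cite{PR}, based on exponential tightness, exponential martingales and a dual form of the rate function.

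Our main observation is that one elementary estimate replaces the second and third steps. Fix a path $z$ and an inward shift of size $s$. Only then cut time into cells, so short that following $z$ takes far fewer than $sv$ jumps per cell. In each cell, prescribe the number of jumps of each type and leave their order free. Whatever the order, every state visited lies in the inward cone of \emph{every} point that $z$ passes during the cell. Up to a factor close to one, the rates felt by the process are therefore at least the cell averages of the rates along $z$ \emph{itself}. The probability of the prescribed counts is then bounded below by a product of Poisson weights, which Stirling's formula and Jensen's inequality turn into the action of $z$. It does not matter how small the rates along $z$ are, or how often they vanish. The reverse Poisson estimate gives the upper bound, because only polynomially many counts are relevant.

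Several ingredients are borrowed. The covering and the successive shifts go back to \cite{SW05}. The geometric choice of their sizes and the escape by repeating a fixed sequence of jumps are as in \cite{AAPR}. Freezing the rates on short intervals is classical \cite{SW95}, and selecting the most likely counts is the method of types \cite{Csiszar}. No large-deviation theorem is used below.

\subsection{Outline}
Section~\ref{s:results} contains the assumptions and Theorem~\ref{th:main}. The lower bound is proved in Section~\ref{s:lower} and the upper bound in Section~\ref{s:upper}. Section~\ref{s:counter} shows that the added hypothesis cannot be dropped, and Section~\ref{s:symbols} collects the notation.

\section{Notation and results}\label{s:results}

We write $\|\cdot\|$ for the Euclidean norm and $\Bcal_\rho(x)$ for the open ball of radius $\rho$ around $x$. For $m\in\RR^\Rcal_{\ge0}$ we put $|m|=\sum_rm_r$ and $\gamma m=\sum_rm_r\gamma^r$, and we let $\bar\gamma=\max_r\|\gamma^r\|$. Each jump is recorded with its label, so the jumps made in a time interval spell a \emph{word} in the alphabet $\Rcal$. The law of the process started from $x$ is $\PP_x$, and $\PP=\PP_{x_0^v}$.

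Fix initial points $x_0^v\to x_0$. Let $\Scal_v$ be the set of states that $X^v$ reaches with positive probability, and let
\[
 \Scal=\bigcap_{n\in\NN}\overline{\bigcup_{v\ge n}\Scal_v}
\]
be the set of subsequential limits of points $y^v\in\Scal_v$. As in \cite{AAPR}, we assume that $\Scal$ is compact. Every neighborhood of $\Scal$ then contains $\Scal_v$ for large $v$. Otherwise, since $\Scal_v$ is explored from $x_0^v$ in steps of size $O(1/v)$, infinitely many $\Scal_v$ would meet a fixed compact set $\{\rho\le\dist(\cdot,\Scal)\le2\rho\}$ with $\rho>0$, and this set would contain a point of $\Scal$.

\subsection{Assumptions}

Conditions involving $v$ are only required for $v$ larger than some $v_0$.

\begin{assumption}[Convergence of rates]\label{a:rates}
There are continuous functions $\lambda_r\ge0$, $r\in\Rcal$, on a neighborhood of $\Scal$ with the following properties. Let $\Rcal_+$ be the set of $r$ for which $\lambda_r$ is not identically zero on $\Scal$.
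\begin{enumerate}[a)]
\item For every $r\in\Rcal$, $\ \sup_{x\in\Scal_v}|\Lambda^v_r(x)-\lambda_r(x)|\to0$ as $v\to\infty$.
\item For some $\aleph>0$, we have $\Lambda^v_r(x)\ge\aleph\lambda_r(x)$ whenever $r\in\Rcal_+$, $x\in\Scal_v$ and $\Lambda^v_r(x)>0$.
\end{enumerate}
\end{assumption}

The \emph{degenerate set} is $\partial\Scal=\{x\in\Scal:\lambda_r(x)=0\text{ for some }r\in\Rcal_+\}$. To describe how the process leaves it, take finitely many compact sets $\Acal_j\subseteq\Scal$, $j\in\Ical$, whose interiors cover $\Scal$. Interiors are always relative to $\Scal$, and the sets are labeled so that $x_0$ is interior to $\Acal_0$. Each $j$ has an \emph{escape word} $\Ecal_j=(r_1,\dots,r_{n_j})$, possibly empty, with letters in $\Rcal_+$ and
\[
 \gamma^{r_1}+\dots+\gamma^{r_{n_j}}=\alpha_jw_j,\qquad \alpha_j>0,\quad\|w_j\|\le1 .
\]
For the word $\Ecal_0$, let $p_i^v=x_0^v+v^{-1}\sum_{l<i}\gamma^{r_l}$ be the state at which its $i$-th letter is first used. Put $\Acal_0^*=\Acal_0\cup\{p_i^v:1\le i\le n_0,\ v>v_0\}$, and $\Acal_j^*=\Acal_j$ for $j\ne0$.

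\begin{assumption}[Escape]\label{a:escape}
The sets and words above, and constants $\eps,\kappa\in(0,1)$, can be chosen so that the following hold for all $j\in\Ical$ and $w\in\Bcal_\kappa(w_j)$.
\begin{enumerate}[a)]
\item If $x\in\Acal_j$ and $0<t<\eps$, then $x+tw\notin\partial\Scal$.
\item For each letter $r_i$ of $\Ecal_0$, $\ v^{-1}\log\Lambda^v_{r_i}(p_i^v)\to0$ as $v\to\infty$.
\item For each letter $r$ of $\Ecal_j$,
\[
 \lim_{s\to0}\ \sup_{x\in\Acal_j^*}\int_0^s|\log\lambda_r(x+tw_j)|\dd t=0 .
\]
\item If $x\in\Acal_j^*$, $r\in\Rcal_+$ and $\lambda_r(x)<\eps$, then $t\mapsto\lambda_r(x+tw)$ is nondecreasing on $(0,\eps)$.
\item The word $\Ecal_0$ can be repeated: $\Lambda^v_{r_i}(p_i^v+kv^{-1}\alpha_0w_0)>0$ for all its letters $r_i$ and all integers $1\le k\le\eps v$.
\end{enumerate}
\end{assumption}

\begin{remark}[Comparison with \cite{AAPR}]\label{r:compare}
Assumption~\ref{a:rates} and Assumption~\ref{a:escape} a)--d) follow from the hypotheses of \cite[Theorem 1]{AAPR}. Those require in addition that the rates be Lipschitz, that the $\Acal_j$ be convex, that the distance to $\partial\Scal$ increase along $w_j$, and that the conditions at $x_0^v$ hold for every $j$. Item a) appears there as $\Bcal_{t\kappa_j}(x+tw_j)\cap\partial\Scal=\varnothing$ for $x\in\Acal_j$ near $\partial\Scal$, with $\kappa_j>\kappa$. For the remaining $x$ it holds once $\eps$ is small. If $\Acal_j$ misses $\partial\Scal$, then $w_j=0$ there, and we take the empty word.

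Item e) is not listed in \cite{AAPR}, but its proof relies on it. In \cite[Section 3.2]{AAPR} the bound $\Lambda^v_r\ge\aleph\lambda_r$ is applied to every jump of the repeated escape word, and the hypotheses provide this bound only where $\Lambda^v_r>0$. Without e) the theorem is false, as Section~\ref{s:counter} shows. For small $\eps$, item e) is automatic if $x_0\notin\partial\Scal$. It also follows from b) for mass action kinetics when $w_0$ points into the positive orthant at $x_0$, because a pass through $\Ecal_0$ then depletes no scarce species.
\end{remark}

\subsection{The large-deviation principle}

Fix $T>0$. Let $D_u$ and $D_s$ be the space of c\`adl\`ag paths $[0,T]\to\RR^d$ with the uniform and the Skorohod topology, respectively. For $m,\nu\in\RR^\Rcal_{\ge0}$ let
\begin{equation}\label{e:H}
 \Hcal(m|\nu)=\sum_{r}\Big(\nu_r-m_r+m_r\log\frac{m_r}{\nu_r}\Big)
 =\sup_{\zeta\in\RR^\Rcal}\sum_r\big(\zeta_rm_r-(e^{\zeta_r}-1)\nu_r\big).
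\end{equation}
Here $m_r\log(m_r/\nu_r)$ is $0$ if $m_r=0$, and $+\infty$ if $m_r>0=\nu_r$. If $z:[0,T]\to\Scal$ is absolutely continuous and $z(0)=x_0$, set
\begin{equation}\label{e:I}
 I(z)=\int_0^T\ell\big(\lambda(z(t)),\dot z(t)\big)\dd t,\qquad
 \ell(\nu,y)=\inf\{\Hcal(m|\nu):m\in\RR^\Rcal_{\ge0},\ \gamma m=y\}.
\end{equation}
For all other paths set $I(z)=+\infty$.

\begin{thm}\label{th:main}
Under Assumptions~\ref{a:rates} and~\ref{a:escape}, the processes $X^v$ satisfy the LDP in $D_u$ and in $D_s$ with good rate function $I$. That is, in either topology the sublevel sets of $I$ are compact, and for every Borel set $\Gamma$ of $D_s$,
\begin{align}
 \liminf_{v\to\infty}\frac1v\log\PP[X^v\in\Gamma]&\ge-\inf_{z\in\Gamma^\circ}I(z),\label{e:LB}\\
 \limsup_{v\to\infty}\frac1v\log\PP[X^v\in\Gamma]&\le-\inf_{z\in\bar\Gamma}I(z).\label{e:UB}
\end{align}
\end{thm}

The uniform topology is the finer one, so it suffices to work in $D_u$. Two preliminary remarks will be used throughout.

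\begin{remark}[Normalization]\label{r:normal}
Multiply $\lambda$ by a compactly supported continuous cutoff equal to $1$ near $\Scal$, replace $\lambda_r$ by $0$ for $r\notin\Rcal_+$, and set $\Lambda^v=\lambda$ on $\RR^d\setminus\Scal_v$. This changes neither $\PP$ nor $I$. The assumptions persist after decreasing $\eps$ and increasing $v_0$; note that the states in b) and e) are reached by jumps of positive rate and so lie in $\Scal_v$. We may therefore assume that $\lambda$ is bounded and uniformly continuous on $\RR^d$, that $\Lambda^v\to\lambda$ uniformly on $\RR^d$, and that Assumption~\ref{a:escape} d) holds for all $r\in\Rcal$. We also take $\aleph\le1/2$.
\end{remark}

\begin{remark}[Entropy and optimal flux]\label{r:flux}
By \eqref{e:H}, $\Hcal$ is a supremum of linear functions of $(m,\nu)$. It is thus nonnegative, convex and lower semicontinuous. For integrable $\mu,\nu$ and constant $m$ it satisfies, with any $c>0$,
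\begin{equation}\label{e:Hprops}
 \Hcal\Big(\int\mu\,\Big|\int\nu\Big)\le\int\Hcal(\mu|\nu),\qquad\qquad c|m|\le\Hcal(m|\nu)+e^c|\nu| .
\end{equation}
The second inequality implies that $\ell$ is lower semicontinuous and that the infimum in \eqref{e:I} is attained when finite. The minimizer is unique by strict convexity. If $(\nu,y,\ell(\nu,y))$ converges within the graph of $\ell$, the minimizers stay bounded and each limit point is a minimizer. So the minimizer is a continuous function of this triple, hence a Borel function of $(\nu,y)$. Consequently, every $z$ with $I(z)<\infty$ has an \emph{optimal flux}: a measurable $\mu:[0,T]\to\RR^\Rcal_{\ge0}$, integrable by \eqref{e:Hprops}, with
\[
 \dot z=\gamma\mu\quad\text{a.e.},\qquad I(z)=\int_0^T\Hcal\big(\mu(t)|\lambda(z(t))\big)\dd t .
\]
\end{remark}

\section{Proof of the LDP lower bound}\label{s:lower}

Each point of $\Gamma^\circ$ is the center of a uniform ball inside $\Gamma$, so \eqref{e:LB} follows from the next statement.

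\begin{proposition}\label{p:lower}
If $I(z)<\infty$ and $\delta>0$, then
\[
 \liminf_{v\to\infty}\frac1v\log\PP\Big[\sup_{t\le T}\|X^v(t)-z(t)\|<\delta\Big]\ge-I(z).
\]
\end{proposition}

We fix $z$ and its optimal flux $\mu$ for the rest of the section. After two elementary bounds (Section~\ref{s:jumps}), we estimate the probability of two moves: a short push in the direction $w_j$ (Section~\ref{s:push}), and following $z$ at a fixed offset (Section~\ref{s:follow}). The proposition is obtained by alternating them (Section~\ref{s:glue}).

\subsection{Jump and rate bounds}\label{s:jumps}

\begin{lemma}\label{l:count}
Let $x\in(v^{-1}\ZZ)^d$ and $h>0$.
\begin{enumerate}[i)]
\item Given a word $(r_1,\dots,r_n)$, put $y_i=x+v^{-1}(\gamma^{r_1}+\dots+\gamma^{r_i})$ for $0\le i\le n$. For some $q$ between $\min_i|\Lambda^v(y_i)|$ and $\max_i|\Lambda^v(y_i)|$,
\begin{equation}\label{e:word}
 \PP_x\big[\text{the jumps in $(0,h]$ spell }(r_1,\dots,r_n)\big]=\frac{(vh)^n}{n!}\,e^{-vhq}\prod_{i=1}^n\Lambda^v_{r_i}(y_{i-1}).
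\end{equation}
\item Given counts $n\in\NN_0^\Rcal$, let $\Lambda^-_r$ and $\Lambda^+_r$ be the minimum and maximum of $\Lambda^v_r$ on the \emph{box}
\[
 Q(x,n)=\{x+v^{-1}\gamma n':n'\in\NN_0^\Rcal,\ n'_r\le n_r\text{ for all }r\}.
\]
Then, with $0^0=1$,
\begin{equation}\label{e:counts}
 e^{-vh|\Lambda^+|}\prod_r\frac{(vh\Lambda^-_r)^{n_r}}{n_r!}
 \le\PP_x\big[\text{each $r$ occurs $n_r$ times in $(0,h]$}\big]
 \le e^{-vh|\Lambda^-|}\prod_r\frac{(vh\Lambda^+_r)^{n_r}}{n_r!}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The probability in i) is the integral of
\[
 \prod_{i=1}^nv\Lambda^v_{r_i}(y_{i-1})\cdot\exp\Big(-v\sum_{i=0}^n(t_{i+1}-t_i)|\Lambda^v(y_i)|\Big)
\]
over the jump times $0=t_0<t_1<\dots<t_n<t_{n+1}=h$. This simplex has volume $h^n/n!$, which gives \eqref{e:word}. For ii), sum over the $|n|!/\prod_rn_r!$ words with counts $n$. All of them stay in $Q(x,n)$.
\end{proof}

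\begin{lemma}\label{l:cone}
For each $\eta>0$ there is $\rho(\eta)\in(0,\eps)$ such that, for all $j\in\Ical$, $p\in\Acal_j^*$, $w\in\Bcal_\kappa(w_j)$ and $r\in\Rcal$,
\[
 e^{-\eta}\lambda_r(p+tw)\le\lambda_r(p+t'w)\le\lambda_r(p+tw)+\eta\qquad\text{whenever }0\le t\le t'\le\rho(\eta).
\]
\end{lemma}

\begin{proof}
Since $\|w\|<2$, uniform continuity gives the second inequality, and also the first if $\lambda_r(p)\ge\eps$. If $\lambda_r(p)<\eps$, the first follows from Assumption~\ref{a:escape} d).
\end{proof}

\subsection{Pushing the process inward}\label{s:push}

A \emph{push} of size $s$ in $\Acal_j$ is the event that the jumps in $(0,s]$ spell $\Ecal_j$ repeated $M=\lfloor vs/\alpha_j\rfloor$ times. Started from $y^v$, a push stays within $O(1/v)$ of the segment $y^v+[0,s]w_j$, and it ends at a deterministic state $y^v+sw_j+O(1/v)$.

\begin{lemma}\label{l:push}
There is a function $\psi$ with $\lim_{s\to0}\psi(s)=0$ such that the following holds for $0<s\le\min\{\rho(1),\eps\alpha_0\}$. Suppose that the lattice points $y^v$ satisfy either
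\[
 \text{\rm(A)}\quad j=0\text{ and }y^v=x_0^v,\qquad\text{or}\qquad\text{\rm(B)}\quad y^v\to y\in\Acal_j\setminus\partial\Scal .
\]
Then $\liminf_{v\to\infty}v^{-1}\log\PP_{y^v}[\text{push of size $s$ in }\Acal_j]\ge-\psi(s)$.
\end{lemma}

\begin{proof}
Apply \eqref{e:word} with $h=s$. The word has length $n\le Cvs$ for a constant $C\ge1$, so $(vs)^n/n!\ge C^{-n}$. As the rates are bounded, the first two factors in \eqref{e:word} are together at least $e^{-C'vs}$, where $C'$ depends only on the model.

It remains to bound the product of the rates, and we do so for each position $i$ in $\Ecal_j$ separately. The letter $r=r_i$ is used at the states $p^v+t_kw_j$, $0\le k<M$, where $p^v=y^v+v^{-1}\sum_{l<i}\gamma^{r_l}$ and $t_k=k\alpha_j/v$. We claim that the factor with $k=0$ is $e^{o(v)}$, and that for large $v$ there is $p\in\Acal_j^*$ with
\begin{equation}\label{e:claim}
 \Lambda^v_r(p^v+t_kw_j)\ge\aleph\,\lambda_r(p+t_kw_j),\qquad1\le k<M .
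\end{equation}
In case (A), take $p=p^v$ and use Assumption~\ref{a:escape} b), e) and Assumption~\ref{a:rates} b). In case (B), take $p=y$. Lemma~\ref{l:cone} gives $\lambda_r(y+tw_j)\ge e^{-1}\lambda_r(y)>0$ for $t\in[0,s]$. Hence $\Lambda^v_r(p^v+tw_j)/\lambda_r(y+tw_j)\to1$ uniformly in such $t$, and the claim follows.

By Lemma~\ref{l:cone} again, the right side of \eqref{e:claim} is at least $\aleph e^{-1}\lambda_r(p+tw_j)$ for all $t\in[t_{k-1},t_k]$. Taking logarithms, averaging over $t$ and summing over $k$ gives
\[
 \frac1v\sum_{k=1}^{M-1}\log\Lambda^v_r(p^v+t_kw_j)\ge-\frac1{\alpha_j}\int_0^s\big(1+|\log\aleph|+|\log\lambda_r(p+tw_j)|\big)\dd t .
\]
By Assumption~\ref{a:escape} c), the right side tends to $0$ with $s$, uniformly in $p\in\Acal_j^*$.
\end{proof}

\subsection{Following the path}\label{s:follow}

The next lemma is the heart of the proof. It assumes no lower bound on the rates along $z$.

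\begin{lemma}\label{l:follow}
Let $\eta>0$, $0<s\le\rho(\eta)$ and $u\in\Bcal_{\kappa s}(sw_j)$, and suppose that $z([a,b])\subseteq\Acal_j$. For any lattice points $y^v\to z(a)+u$ there are lattice points $\tilde y^v\to z(b)+u$ such that
\begin{multline*}
 \liminf_{v\to\infty}\frac1v\log\PP_{y^v}\Big[X^v(b-a)=\tilde y^v,\ \sup_{t\in[a,b]}\|X^v(t-a)-z(t)\|\le2s\Big]\\
 \ge-\int_a^b\Big(\Hcal\big(\mu|\lambda(z)\big)+\eta\big(|\mu|+\#\Rcal\big)\Big)\dd t .
\end{multline*}
\end{lemma}

\begin{proof}
Put $h=b-a$, $m=\int_a^b\mu\dd t$ and $\nu=\int_a^b\lambda(z)\dd t$. By the Markov property, the statement for two adjacent intervals implies it for their union. Since $\mu$ is integrable, we may therefore assume that $[a,b]$ is so short that
\begin{equation}\label{e:short}
 \|u-sw_j\|+\bar\gamma|m|<\kappa s .
\end{equation}
Consider the event that each $r$ occurs $n_r=\lfloor vm_r\rfloor$ times in $(0,h]$. On this event the process stays in $Q(y^v,n)$ and ends at $\tilde y^v=y^v+v^{-1}\gamma n$, which converges to $z(b)+u$.

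Take any $x=y^v+v^{-1}\gamma n'\in Q(y^v,n)$ and any $t\in[a,b]$. Both $n'_r/v$ and $\int_a^t\mu_r$ lie in $[0,m_r]$, so
\[
 \|x-z(t)-u\|\le\bar\gamma|m|+\|y^v-z(a)-u\| .
\]
For large $v$, \eqref{e:short} now shows that $x=z(t)+sw$ for some $w\in\Bcal_\kappa(w_j)$. In particular $\|x-z(t)\|\le2s$, so our event is contained in the one in the statement. Moreover, Lemma~\ref{l:cone} with $p=z(t)$ gives
\[
 e^{-\eta}\lambda_r(z(t))\le\lambda_r(x)\le\lambda_r(z(t))+\eta .
\]
This holds for every $t\in[a,b]$ with the same $x$. Integrating in $t$, we find that the extreme rates on the box satisfy
\[
 h\Lambda^-_r\ge e^{-\eta}\nu_r-o(1),\qquad h\Lambda^+_r\le\nu_r+\eta h+o(1).
\]
By \eqref{e:Hprops}, $\Hcal(m|\nu)\le\int_a^b\Hcal(\mu|\lambda(z))\dd t<\infty$, so $\nu_r>0$ whenever $m_r>0$. The lower bound in \eqref{e:counts} and Stirling's formula show that our event has probability at least $e^{vL-o(v)}$, where
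\[
 L=-|\nu|-\eta h\,\#\Rcal+\sum_{r:\,m_r>0}m_r\Big(1+\log\frac{e^{-\eta}\nu_r}{m_r}\Big)=-\Hcal(m|\nu)-\eta\big(|m|+h\,\#\Rcal\big).
\]
The bound on $\Hcal(m|\nu)$ just noted completes the proof.
\end{proof}

\subsection{Conclusion in path space}\label{s:glue}

\begin{proof}[Proof of Proposition~\ref{p:lower}]
As $z$ is continuous, there are times $0=\tau_0<\dots<\tau_J=T$ and indices $j_0=0,j_1,\dots,j_{J-1}$ such that $z([\tau_k,\tau_{k+1}])$ lies in the interior of $\Acal_{j_k}$. Fix $\eta>0$. For $s>0$ and $0\le k<J$ put
\[
 s_k=(1+1/\kappa)^ks,\qquad u_k=\sum_{i\le k}s_iw_{j_i},\qquad u_{-1}=0,\qquad\sigma=\sum_{k<J}s_k .
\]
Since $\sum_{i<k}s_i=\kappa(s_k-s)$, we have
\begin{equation}\label{e:incone}
 u_k\in\Bcal_{\kappa s_k}(s_kw_{j_k}).
\end{equation}
Take $s$ so small that $\sigma\le\min\{\rho(\eta),\rho(1),\eps\alpha_0\}$ and $\Scal\cap\Bcal_{2\sigma}(z(\tau_k))\subseteq\Acal_{j_k}$ for all $k<J$.

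We let the process go through $J$ stages. Stage $k$ starts from a deterministic state $y_k^v\to y_k=z(\tau_k)+u_{k-1}$, where $y_0^v=x_0^v$. It begins with a push of size $s_k$ in $\Acal_{j_k}$, which ends at a state converging to $z(\tau_k)+u_k$. It continues with the event of Lemma~\ref{l:follow} for $[\tau_k,\tau_{k+1}]$, with size $s_k$ and offset $u_k$, as \eqref{e:incone} allows. The end state of that event is $y_{k+1}^v$.

Lemma~\ref{l:push} applies to each push. For $k=0$ we are in case (A). For $k\ge1$ we are in case (B), by induction. Indeed, the earlier stages have positive probability for large $v$, so $y_k^v\in\Scal_v$ and $y_k\in\Scal$. Hence $y_k\in\Acal_{j_k}$ by the choice of $s$. Also $y_k\notin\partial\Scal$, by \eqref{e:incone} and Assumption~\ref{a:escape} a) at the point $z(\tau_k)\in\Acal_{j_{k-1}}$.

The stages last $T+\sigma$ in total, and the pushes delay the process by at most $\sigma$. If all stages occur and $v$ is large, then for each $t\le T$ there is $t'\in[0,T]$ with $|t-t'|\le\sigma$ and $\|X^v(t)-z(t')\|\le2\sigma$. For small $s$, uniform continuity of $z$ gives $\sup_{t\le T}\|X^v(t)-z(t)\|<\delta$. By the Markov property and Lemmas~\ref{l:push} and~\ref{l:follow}, the lower limit in the proposition is therefore at least
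\[
 -I(z)-\sum_{k<J}\psi(s_k)-\eta\int_0^T\big(|\mu|+\#\Rcal\big)\dd t .
\]
Let $s\to0$ and then $\eta\to0$.
\end{proof}

\section{LDP upper bound}\label{s:upper}

This section uses only Assumption~\ref{a:rates} a). We need two facts from functional analysis \cite[Chapters 3 and 4]{Brezis}. A bounded, uniformly integrable sequence in $L^1(0,T)$ has a weakly convergent subsequence (Dunford--Pettis). A convex, lower semicontinuous function on a Banach space is weakly lower semicontinuous.

\begin{lemma}\label{l:compact}
Let $\mu^N,\nu^N:[0,T]\to\RR^\Rcal_{\ge0}$ be measurable, with $\nu^N$ uniformly bounded and $K_N=\int_0^T\Hcal(\mu^N|\nu^N)\dd t$ bounded. Let $z^N(t)=z^N(0)+\int_0^t\gamma\mu^N$, where $z^N(0)\to x_0$. Then $(\mu^N)$ is uniformly integrable, and along a subsequence $z^N$ converges uniformly to a path $z$. If $z$ takes values in $\Scal$ and $\nu^N\to\lambda(z)$ uniformly along this subsequence, then $I(z)\le\liminf K_N$ along it.
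\end{lemma}

\begin{proof}
By \eqref{e:Hprops}, $\int_E|\mu^N|\dd t\le c^{-1}\big(K_N+e^c\int_E|\nu^N|\dd t\big)$ for all measurable $E$ and all $c>0$. This gives uniform integrability, so along a subsequence $\mu^N$ converges weakly in $L^1$ to some $\mu\ge0$. The $z^N$ are equicontinuous and converge pointwise, hence uniformly, to $z(t)=x_0+\int_0^t\gamma\mu$. The functional $(\mu,\nu)\mapsto\int_0^T\Hcal(\mu|\nu)\dd t$ is convex, and lower semicontinuous on $L^1\times L^1$ by Fatou's lemma. It is therefore weakly lower semicontinuous, and $I(z)\le\int_0^T\Hcal(\mu|\lambda(z))\dd t\le\liminf K_N$.
\end{proof}

\begin{proposition}\label{p:upper}
The sublevel sets of $I$ are compact in $D_u$, and \eqref{e:UB} holds.
\end{proposition}

\begin{proof}
Given paths with $I(z^N)\le K$, apply Lemma~\ref{l:compact} to their optimal fluxes and $\nu^N=\lambda(z^N)$. A subsequence converges uniformly to a path with $I(z)\le K$, which proves compactness.

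For \eqref{e:UB}, suppose that $\limsup_vv^{-1}\log\PP[X^v\in\Gamma]>-K$ with $K<\infty$. We have to find $z\in\bar\Gamma$ with $I(z)\le K$. The number of jumps in $(0,T]$ is dominated by a Poisson variable of mean $O(v)$. So for some constant $C$, it exceeds $Cv$ with probability at most $e^{-vK}$.

Fix $N$, divide $(0,T]$ into $N$ cells of length $h=T/N$, and record the counts $n^1,\dots,n^N\in\NN_0^\Rcal$ of the jumps in the cells. At most $(Cv+1)^{N\#\Rcal}$ such arrays have total at most $Cv$, and this is polynomial in $v$. Hence there are $v=v_N\ge N$ and an array with
\begin{equation}\label{e:type}
 \PP\big[X^v\in\Gamma\text{ and the counts are }n^1,\dots,n^N\big]\ge e^{-vK}.
\end{equation}
Let $\mu^N=n^k/(vh)$ on the $k$-th cell, and $z^N(t)=x_0^v+\int_0^t\gamma\mu^N$. On the event in \eqref{e:type} we have $X^v(kh)=z^N(kh)$, so these points lie in $\Scal_v$. Let $\nu^N$ and $\underline\nu^N$ be the step functions that equal, on the $k$-th cell, the vectors $\Lambda^+$ and $\Lambda^-$ of the box $Q_k=Q(z^N((k-1)h),n^k)$. Apply the upper bound in \eqref{e:counts} to each cell, together with $n!\ge(n/e)^n$. By the Markov property, \eqref{e:type} becomes
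\begin{equation}\label{e:entropybound}
 \int_0^T\Hcal(\mu^N|\nu^N)\dd t\le K+\int_0^T\big(|\nu^N|-|\underline\nu^N|\big)\dd t .
\end{equation}

The right side is bounded in $N$, so Lemma~\ref{l:compact} applies, and $z^N\to z$ uniformly along a subsequence. The path $z$ takes values in $\Scal$, since $z^N(kh)\in\Scal_{v_N}$. Uniform integrability gives
\[
 \theta_N:=\bar\gamma\max_k|n^k|/v_N=\bar\gamma\max_k\int_{(k-1)h}^{kh}|\mu^N|\dd t\longrightarrow0 .
\]
For $t$ in the $k$-th cell, every point of $Q_k$ is within $\theta_N$ of $z^N(t)$. Thus $\nu^N$ and $\underline\nu^N$ both converge uniformly to $\lambda(z)$, and Lemma~\ref{l:compact} and \eqref{e:entropybound} give $I(z)\le K$. Finally, the event in \eqref{e:type} is not empty, so $\Gamma$ contains a path within uniform distance $\theta_N$ of $z^N$. Therefore $z\in\bar\Gamma$.
\end{proof}

Propositions~\ref{p:lower} and~\ref{p:upper} together prove Theorem~\ref{th:main}.

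\section{Assumption \ref{a:escape} \textup{e)} cannot be dropped}\label{s:counter}

The hypotheses listed in \cite{AAPR} control the first pass through the escape word, but they allow the second pass to be blocked.

\begin{example}
Let $d=1$, $\Rcal=\{-1,1,2\}$, $\gamma^r=r$ and $x_0^v=0$. With $g(x)=|x(1-x)|$, put $\lambda_{\pm1}=g$ and $\lambda_2=\exp(-1/g^2)$, the latter being $0$ where $g=0$. Let $\Lambda^v_r=\lambda_r$ on $[0,1]$ and $\Lambda^v_r=0$ elsewhere, with the exceptions
\[
 \Lambda^v_{\pm1}(0)=1/v,\qquad\Lambda^v_1(1/v)=0 .
\]
For $v\ge4$ we have $\Scal_v=v^{-1}\{-1,0,\dots,v+1\}$, so $\Scal=[0,1]$ and $\partial\Scal=\{0,1\}$. Assumption~\ref{a:rates} holds with $\aleph=1$, and the rates are Lipschitz near $\Scal$.

Take $\Acal_0=[0,\frac23]$ and $\Acal_1=[\frac13,1]$, with $\Ecal_0=(1)$, $w_0=1$ and $\Ecal_1=(-1)$, $w_1=-1$. Near $\partial\Scal$, these directions increase both $g$ and the distance to $\partial\Scal$, the latter at unit speed. All the rates are increasing functions of $g$, and $\log g$ is locally integrable. At $x_0^v=0$ both escape words have rate $1/v$, and $g$ increases in both directions. So Assumption~\ref{a:escape} a)--d) hold, and so do the additional hypotheses of \cite{AAPR} recalled in the first paragraph of Remark~\ref{r:compare}.

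The path $z(t)=t/(2T)$ has $I(z)<\infty$, as the flux $\mu_1=1/(2T)$, $\mu_{-1}=\mu_2=0$ shows. However, the process can get beyond $1/v$ only by making the jump $2$ from the state $1/v$. Hence
\[
 \PP\Big[\sup_{t\le T}\|X^v(t)-z(t)\|<\tfrac14\Big]\le Tv\,\lambda_2(1/v)\le Tv\,e^{-v^2},
\]
and the lower bound \eqref{e:LB} fails.
\end{example}

\section{List of symbols}\label{s:symbols}

\begin{center}
\begin{tabular}{lll}
$\Rcal,\ \gamma^r,\ \Lambda^v_r$ & labels, jump vectors, microscopic rates & Eq.~\eqref{e:generator}\\
$\lambda_r,\ \Rcal_+,\ \aleph$ & limiting rates, active labels, comparison constant & Ass.~\ref{a:rates}\\
$\Scal_v,\ \Scal,\ \partial\Scal$ & reachable states, their limit, degenerate set & Sec.~\ref{s:results}\\
$\Acal_j,\ \Acal_j^*,\ \Ecal_j,\ \alpha_jw_j$ & covering, escape words and their displacements & Sec.~\ref{s:results}\\
$\eps,\ \kappa$ & range and aperture of the inward cones & Ass.~\ref{a:escape}\\
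$\Hcal,\ I,\ \mu$ & entropy, rate function, optimal flux & Eqs.~\eqref{e:H}, \eqref{e:I}, Rem.~\ref{r:flux}\\
$Q(x,n),\ \Lambda^\pm$ & box of states and extreme rates on it & Lem.~\ref{l:count}\\
$\rho(\eta),\ \psi(s)$ & admissible size and cost of a push & Lems.~\ref{l:cone}, \ref{l:push}
\end{tabular}
\end{center}

\end{document}
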